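\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fe}{\mathfrak e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Long time limit of the Wigner transform]{A short proof of the long
time, large scale limit of the Wigner transform for a noisy harmonic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Wigner transform of a one dimensional harmonic chain, perturbed
by a noise of strength $\eps$ that preserves energy and momentum. Komorowski
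and St\c{e}pie\'n proved that on the spatial scale $\eps^{-1-\ga}$, with
$\ga>0$ small enough, its limit solves the $3/4$-fractional heat equation if
the chain is unpinned, and the heat equation if it is pinned. We give an
elementary proof that treats both cases together. It rests on a differential
inequality and an exact identity for the $2\times2$ covariance matrix of the
Fourier modes. The argument works for every $\ga>0$ and yields explicit
coefficients and a rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the transport of energy in the chain of harmonic
oscillators with a conservative noise introduced by Basile, Bernardin and
Olla \cite{BBO}, see \eqref{sde} below. When the noise has strength
$\eps\ll1$, the Wigner transform of the chain, observed at times and distances
of order $\eps^{-1}$, follows a linear Boltzmann equation \cite{BOS}. Long
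waves are scattered rarely, at a rate of order $k^2$ for a small wavenumber
$k$. Without pinning they also keep a positive speed, and for this reason the
rescaled solutions of the Boltzmann equation converge to those of a fractional
heat equation, see \cite{JKO1,BB,MMM}.

Komorowski and St\c{e}pie\'n showed in \cite[Theorem 2.1]{KS} that the two
limits can be taken at once, at distances $\eps^{-1-\ga}$. They require
$\ga<2a/3$ for the unpinned chain, where $a\in(0,1]$ is the exponent in
\eqref{weight} below, and $\ga<1/2$ for the pinned one. Their proof compares
the chain with the Boltzmann equation and represents the solution of the latter
by a jump process. It then needs stable and central limit theorems with error
bounds, a random time change, and a decay estimate obtained by contour
integration. Later Jara, Komorowski and Olla \cite{JKO2} treated every $\ga>0$,
as well as a noise of fixed strength, through an asymptotic analysis of the
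system satisfied by the Laplace transforms of the Wigner and anti-Wigner
functions; see also \cite{S} for long range interactions. In these two papers
the initial energy spectrum is bounded in $L^2$ and the convergence holds after
integration in time, whereas \cite{KS} asserts it at each fixed time.

We prove the theorem of \cite{KS}, at each fixed time and with no restriction
on $\ga$, see Theorem \ref{main}. The proof needs no kinetic limit, no limit
theorem for Markov chains and no Laplace transform. We work with the closed
equation for the covariance matrix of two Fourier modes and use two facts about
it. The first, Theorem \ref{relax}, says that the spatially homogeneous
equation drives bounded data to a multiple of the identity matrix, uniformly in
$\eps$. By Duhamel's formula the chain is then in local equilibrium at
\emph{every} large time. The second, Theorem \ref{test}, gives an explicit
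small correction of the energy density whose time derivative is already of the
macroscopic order. Inserting local equilibrium into that derivative we get a
scalar linear differential equation, which is the limit equation in Fourier
variables.

The tools have well known precedents. The second moment equations and the rank
two form of the scattering kernel are those of \cite{BOS,JKO1,KS,JKO2}; we
derive them again below. Expanding the covariance around independent damped
oscillators, as in Lemma \ref{split}, is the starting point of Lukkarinen's
study \cite{Lu} of the velocity flip model. The proof of Theorem \ref{relax}
combines a mixed term, as in the theory of hypocoercivity \cite{V,DMS}, with a
Nash type inequality, as in \cite{Li}; see \cite{GW} for a general result of
this kind. Theorem \ref{test} is a microscopic counterpart of Mellet's
auxiliary test function for kinetic equations \cite{M}. A quadratic corrector
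of the energy was also used by Bernardin, Gon\c{c}alves and Jara \cite{BGJ} for
a related chain in equilibrium. No result of these papers is used in the proof.

\section{Description of the model and preliminaries}

\subsection{Harmonic chain with a noise}

Let $\T$ be the torus $\R/\Z$, represented by $[-1/2,1/2]$, and let
$\hat f(k)=\sum_{x\in\Z}f_xe^{-2\pi ixk}$. For $\eps\in(0,1]$ the positions and
momenta obey the It\^o equations
\begin{equation}\label{sde}
\begin{split}
d\fq_y&=\fp_y\,dt,\\
d\fp_y&=-\Big(\al*\fq+\frac\eps2\,\beta*\fp\Big)_y\,dt
 +\sqrt\eps\sum_{x\in\Z}(Y_x\fp_y)\,dw_x,\qquad y\in\Z.
\end{split}
\end{equation}
Here $w_x$ are independent standard Brownian motions,
\[
Y_x=(\fp_x-\fp_{x+1})\partial_{\fp_{x-1}}+(\fp_{x+1}-\fp_{x-1})\partial_{\fp_x}
+(\fp_{x-1}-\fp_x)\partial_{\fp_{x+1}},
\]
and $\hat\beta=2\nu$, where
\[
\nu(k):=4\sin^2(\pi k)\,[1+2\cos^2(\pi k)].
\]
The hypotheses on the potential are those of \cite{KS}:
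\begin{itemize}
\item[a1)] $\al_y$ is real, even and decays exponentially in $|y|$;
\item[a2)] $\hat\al(k)>0$ for $k\ne0$, and either $\hat\al(0)>0$ (pinned case),
or $\hat\al(0)=0$ and $\hat\al''(0)>0$ (no pinning).
\end{itemize}
Let $\om:=\sqrt{\hat\al}$. In both cases $\om$ and $\sqrt\nu$ are Lipschitz on
$\T$, and
\begin{equation}\label{basic}
\om(k)\ge c|k|,\qquad ck^2\le\nu(k)\le Ck^2,\qquad
\theta:=\frac{\eps\nu}{\om}\le C\sqrt\nu .
\end{equation}
Unless stated otherwise, the positive constants $c,C$ and those implied by
$O(\cdot)$ depend only on the potential and on the exponent $a$ below. In
particular they do not depend on $\eps$.

\subsection{Formulation of the main result}

The wave function $\psi^{(\eps)}(t)\in\ell^2(\Z)$ is given by
\[
\hat\psi^{(\eps)}(t,k):=\om(k)\hat\fq(t/\eps,k)+i\hat\fp(t/\eps,k).
\]
Its initial value is random and independent of the noise, and $\E$ is the
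expectation over both. Put
\[
\widehat W_\eps(t,\eta,k):=\E\Big[\hat\psi^{(\eps)}\Big(t,k+\frac\eta2\Big)\,
\hat\psi^{(\eps)}\Big(t,k-\frac\eta2\Big)^*\Big].
\]
For $J$ in the Schwartz class $\mathcal S$ on $\R\times\T$ write
$\tilde J(x,k)=\int_\R e^{2\pi ipx}J(p,k)\,dp$. The Wigner transform at the
spatial scale $\eps^{-1-\ga}$ is the distribution
\begin{equation}\label{wigner}
\langle W_{\eps,\ga}(t),\tilde J\rangle:=\frac{\eps^{1+\ga}}2\int_{\R\times\T}
\widehat W_\eps(t,\eps^{1+\ga}p,k)\,J^*(p,k)\,dp\,dk.
\end{equation}
The exponent and the coefficient of the limit equation are
\begin{equation}\label{coef}
\begin{aligned}
b&:=\frac32,&\hat c&:=\frac1{\sqrt{24}}\Big(\frac{\hat\al''(0)}2\Big)^{3/4},
&&\text{if }\hat\al(0)=0,\\
b&:=2,&\hat c&:=\int_\T\frac{\om'(k)^2}{\nu(k)}\,dk,&&\text{if }\hat\al(0)>0.
\end{aligned}
\end{equation}

\begin{thm}\label{main}
Assume a1) and a2). Let $\ga>0$ and suppose that for some $a\in(0,1]$
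\begin{equation}\label{weight}
\limsup_{\eps\to0+}\eps^{1+\ga}\int_\T\E|\hat\psi^{(\eps)}(0,k)|^2\,
\frac{dk}{|k|^{2a}}<+\infty .
\end{equation}
Suppose also that
\begin{equation}\label{init}
\lim_{\eps\to0+}\langle W_{\eps,\ga}(0),\tilde J\rangle
=\int_{\R\times\T}W_0(x,k)\tilde J^*(x,k)\,dx\,dk,\qquad\tilde J\in\mathcal S.
\end{equation}
Then, for all $t>0$ and $\tilde J\in\mathcal S$,
\begin{equation}\label{limit}
\lim_{\eps\to0+}\Big\langle W_{\eps,\ga}\Big(\frac t{\eps^{b\ga}}\Big),
\tilde J\Big\rangle=\int_{\R\times\T}W(t,x)\tilde J^*(x,k)\,dx\,dk,
\end{equation}
where
\[
\partial_tW=-\frac{\hat c}{(2\pi)^b}(-\partial_x^2)^{b/2}W,\qquad
W(0,x)=\int_\T W_0(x,k)\,dk,
\]
that is, $W(t)$ is obtained from $W(0)$ by the Fourier multiplier
$e^{-\hat c|p|^bt}$.
\end{thm}

\noindent{\bf Remark.} The coefficients printed in \cite{KS} have to be
corrected by numerical factors. Without pinning that paper gives
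$(\pi^2\hat\al''(0)/2)^{3/4}$, while \eqref{coef} agrees with the value
$2^{-9/4}3^{-1/2}\hat\al''(0)^{3/4}$ found in \cite{JKO2}. In the pinned case
the Poisson equation of \cite[Section 6.2]{KS} is solved by its own right hand
side, since the transition operator annihilates odd functions. The formula
given there then equals $12\int_\T(\om')^2\nu^{-1}dk$. The values \eqref{coef}
are computed in Section \ref{sec-coef}.

\subsection{Evolution of the covariance matrix}

Let $X=(X_1,X_2)^T$ consist of the Fourier transforms of the real and imaginary
parts of $\psi^{(\eps)}$. Thus $\hat\psi^{(\eps)}=X_1+iX_2$ and
$X_j(-k)=X_j(k)^*$. After rescaling the Brownian motions, \eqref{sde} becomes
\begin{equation}\label{sdeX}
dX=AX\,dt+\sum_{x\in\Z}\binom{0}{Q_xX_2}dw_x,\qquad
A:=\begin{pmatrix}0&\om/\eps\\-\om/\eps&-\nu\end{pmatrix},
\end{equation}
where $Q_xf(k)=2i\int_\T e^{-2\pi ix(k-k')}\rho(k,k')f(k')\,dk'$ and
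\begin{align*}
\rho(k,k')&=\sin2\pi k+\sin2\pi k'-\sin2\pi(k+k')\\
&=4\sin\pi k\,\sin\pi k'\,\sin\pi(k+k').
\end{align*}
This is a linear equation in $L^2(\T)$ with a bounded drift and
$\sum_x\|Q_xf\|_2^2\le C\|f\|_2^2$. It has a unique solution, which is mean
square continuous and, for deterministic initial data, has all moments
\cite[Theorem 7.4]{DZ}. As usual, this solution defines the dynamics.

Fix $\eta\in\R$. We write $k_\pm:=k\pm\eta/2$, $f_\pm(k):=f(k_\pm)$ and
$\bar\nu:=\nu_++\nu_-$. Define the matrix $F$ by
\[
F_{ij}(t,k):=\E[X_i(t,k_+)X_j(t,k_-)^*].
\]
Then $F(t,-k)=F(t,k)^T$, and
\begin{equation}\label{WF}
\widehat W_\eps=\tr F+i(F_{21}-F_{12}),\qquad
\int_\T\widehat W_\eps\,dk=\int_\T\tr F\,dk .
\end{equation}
For matrices $|\cdot|$ is the Euclidean norm, $\|\cdot\|_q$ is the
corresponding norm of $L^q(\T)$, and
$\langle F,F'\rangle:=\int_\T\sum_{i,j}F_{ij}(F'_{ij})^*dk$. The identity
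matrix is $I$, and $E:=\operatorname{diag}(0,1)$.

Apply It\^o's formula to $X_i(k_+)X_j(k_-)^*$, integrated against a bounded
function of $k$. Average over the noise and then over the initial data. The
It\^o correction affects only $F_{22}$ and, by Parseval's identity for the sum
over $x$, equals
\[
4\int_\T\rho(k_+,k'_+)\rho(k_-,k'_-)F_{22}(k')\,dk'.
\]
Since $F_{22}$ is even, we may replace the kernel by its even part in $k'$,
\[
K_\eta(k,k'):=32\,s_\eta(k)s_\eta(k')
\big[\sin^2\pi(k+k')+\sin^2\pi(k-k')-2\sin^2\pi\eta\big],
\]
where $s_\eta(k):=\sin\pi k_+\sin\pi k_-=\sin^2\pi k-\sin^2(\pi\eta/2)$.
Denoting the integral operator also by $K_\eta$, we obtain in $L^1(\T)$ the
closed equation
\begin{equation}\label{evol}
\partial_tF=G_\eta F:=A_+F+FA_-^T+(K_\eta F_{22})E .
\end{equation}
The operator $G_\eta$ is bounded on each $L^q(\T)$. Entry by entry,
\begin{equation}\label{system}
\begin{aligned}
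\partial_tF_{11}&=\eps^{-1}(\om_-F_{12}+\om_+F_{21}),\\
\partial_tF_{12}&=\eps^{-1}(\om_+F_{22}-\om_-F_{11})-\nu_-F_{12},\\
\partial_tF_{21}&=\eps^{-1}(\om_-F_{22}-\om_+F_{11})-\nu_+F_{21},\\
\partial_tF_{22}&=-\eps^{-1}(\om_+F_{12}+\om_-F_{21})-\bar\nu F_{22}
 +K_\eta F_{22}.
\end{aligned}
\end{equation}
The kernel $K_\eta$ is real and symmetric, and the formulas above show that
\begin{equation}\label{kernel}
|K_\eta(k,k')|\le C\bar\nu(k)\bar\nu(k'),\qquad
|K_\eta-K_0|+|\bar\nu-2\nu|\le C\eta^2 .
\end{equation}
In terms of the probability densities $\fe_1(k):=\frac83\sin^4\pi k$ and
$\fe_2(k):=2\sin^22\pi k$ we have
\begin{equation}\label{rank}
K_0(k,k')=3[\fe_1(k)\fe_2(k')+\fe_2(k)\fe_1(k')],\qquad
K_01=3(\fe_1+\fe_2)=2\nu .
\end{equation}
In particular, \eqref{system} with $\eta=0$ shows that $\E\|X(t)\|_2^2$ is
constant in time.

\subsection{An a priori bound}

Each mode gains and loses energy at comparable rates. Hence the part of the
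solution that has been scattered at least once is bounded, however concentrated
the initial data may be.

\begin{lemma}\label{split}
Let $F$ be any solution of \eqref{evol} in $L^1(\T)$. Put
$U(t):=e^{tA_+}F(0)e^{tA_-^T}$ and $B:=F-U$. Then
\[
|U(t,k)|\le Ce^{-c\bar\nu(k)t}|F(0,k)|,\qquad
\|B(t)\|_\infty\le C\sup_{s\le t}\|F(s)\|_1 .
\]
\end{lemma}

\begin{proof}
If $\dot y=A(k)y$, then $\frac d{dt}|y|^2=-2\nu|y_2|^2$ and, $\theta$ being
bounded,
\[
\frac d{dt}\,\theta\re(y_1y_2^*)
=\nu\big(|y_2|^2-|y_1|^2-\theta\re(y_1y_2^*)\big)
\le-\frac\nu2|y_1|^2+C\nu|y_2|^2 .
\]
For a small constant $\kappa>0$ the form $|y|^2+\kappa\theta\re(y_1y_2^*)$ is
therefore comparable to $|y|^2$ and has derivative at most $-c\nu|y|^2$. So
$|e^{tA}|\le Ce^{-c\nu t}$, which gives the first bound. By Duhamel's formula
and \eqref{kernel},
\[
|B(t,k)|\le C\int_0^te^{-c\bar\nu(k)(t-s)}\bar\nu(k)\|F(s)\|_1\,ds,
\]
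which gives the second.
\end{proof}

\section{Convergence of the Wigner transform}

\subsection{The rate of convergence}

Both cases of Theorem \ref{main} follow from one estimate.

\begin{thm}\label{rate}
Let $a\in(0,1/2]$ and
$\mathcal K:=\int_\T\E|\hat\psi^{(\eps)}(0,k)|^2|k|^{-2a}dk<+\infty$. For all
$\eps\in(0,1]$, $\eta\ne0$ and $t>0$ we have, with $h:=|\eta|/\eps$,
\begin{multline}\label{est}
\int_\T\Big|\widehat W_\eps(t,\eta,k)
-e^{-\hat ch^bt}\int_\T\widehat W_\eps(0,\eta,k')\,dk'\Big|\,dk\\
\le C\mathcal K\big[(1+h^bt)(h^a+t^{-a})+\eta^2t\big].
\end{multline}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
u_\eps(p):=\frac{\eps^{1+\ga}}2\int_\T\widehat W_\eps(0,\eps^{1+\ga}p,k)\,dk .
\]
Condition \eqref{weight} remains true with $a':=\min(a,1/2)$ in place of $a$.
Use \eqref{est} with this exponent, at time $t/\eps^{b\ga}$ and with
$\eta=\eps^{1+\ga}p$, so that $h=\eps^\ga|p|$. For $t\ge t_0>0$ and small
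$\eps$ we get
\begin{multline}\label{rateJ}
\Big|\Big\langle W_{\eps,\ga}\Big(\frac t{\eps^{b\ga}}\Big),\tilde J\Big\rangle
-\int_{\R\times\T}u_\eps(p)e^{-\hat c|p|^bt}J^*(p,k)\,dp\,dk\Big|\\
\le C't\,(\eps^{\ga a'}+\eps^2)\int_\R(1+|p|)^{5/2}\sup_k|J(p,k)|\,dp,
\end{multline}
where $C'$ depends also on $t_0$ and on the bound in \eqref{weight}. By
\eqref{weight} the functions $u_\eps$ are uniformly bounded for small $\eps$.
By \eqref{init}, applied to test functions independent of $k$, they converge as
distributions to the Fourier transform of $W(0,\cdot)$. Hence they converge
$*$-weakly in $L^\infty(\R)$, and \eqref{limit} follows from \eqref{rateJ}.
\end{proof}

\noindent{\bf Remark.} The exponent $\ga a'$ in \eqref{rateJ} is at least
$\ga a/(a+1)$. For comparison, Theorems 3.1 and 3.4 of \cite{KS} give exponents
below $\ga\min[3/13,a/(a+1)]$ without pinning, and below $\ga a/(a+1)$ with it.
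(The first is printed with $1/(a+1)$, but the bounds in Section 6.1 of that
paper balance at $a/(a+1)$.) Without pinning one may also take $\eps=1$ and
$t$ of order $|\eta|^{-3/2}$ in \eqref{est}, and let $\eta\to0$. This is the
regime of a fixed noise considered in \cite{JKO2}.

\subsection{Proof of Theorem \ref{rate}}

We state the two ingredients first; they are proved in Sections \ref{sec-relax}
and \ref{sec-test}. Let $P_t:=e^{tG_0}$, and let
\[
\Pi F:=\frac12\Big(\int_\T\tr F\,dk\Big)I
\]
be the orthogonal projection onto the constant multiples of $I$.

\begin{thm}\label{relax}
For every bounded matrix function $F$ and $t>0$,
\[
\|(1-\Pi)P_tF\|_1\le Ct^{-1/2}\|F\|_\infty .
\]
\end{thm}

\begin{thm}\label{test}
Suppose that $h=|\eta|/\eps\in(0,1/4]$. There exist a real matrix function
$\Phi$ and a real function $g$ on $\T$ such that every solution of \eqref{evol}
satisfies
\begin{equation}\label{moment}
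\frac d{dt}\langle F,\Phi\rangle=-\int_\T gF_{22}\,dk,
\end{equation}
and
\begin{gather}
|\Phi(k)-I|\le C\min(1,h/k^2),\label{Phi}\\
\|g\|_\infty\le Ch^b,\qquad
\int_\T g\,dk=2\hat ch^b+O(h^{b+1/2}+\eta^2).\label{g}
\end{gather}
\end{thm}

By linearity we may take $\mathcal K=1$. We have
$2|F(k)|\le\E|X(k_+)|^2+\E|X(k_-)|^2$ and
$2|X(k)|^2=|\hat\psi^{(\eps)}(k)|^2+|\hat\psi^{(\eps)}(-k)|^2$. Conservation of
energy and the inequalities $\bar\nu\ge\nu_\pm$ thus give
\begin{equation}\label{apriori}
\sup_{t\ge0}\|F(t)\|_1\le1,\qquad\int_\T\bar\nu^{-a}|F(0)|\,dk\le C .
\end{equation}
The left hand side of \eqref{est} is therefore bounded, and we may assume that
$h\le1/4$. Note that $|\eta|\le h$. Put $\delta(t):=h^a+t^{-a}$.

\subsubsection*{Local equilibrium}
We claim that
\begin{equation}\label{loceq}
\|(1-\Pi)F(t)\|_1\le C\delta(t),\qquad t>0 .
\end{equation}
Write $F=U+B$ as in Lemma \ref{split}. The lemma, \eqref{apriori} and
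\eqref{kernel} yield
\[
\|U(t)\|_1\le Ct^{-a},\qquad\|K_\eta U_{22}(t)\|_\infty\le C/t,\qquad
\|B(t)\|_\infty\le C .
\]
Since $\om$ and $\nu$ are Lipschitz, $|A_\pm-A|\le Ch$. So $G_\eta-G_0$ has
norm at most $Ch$ on $L^\infty(\T)$. Consequently $\partial_tB=G_0B+R$, where
\[
R:=(G_\eta-G_0)B+(K_\eta U_{22})E,\qquad\|R(t)\|_\infty\le C(h+1/t).
\]
Take $\tau:=\frac12(h+1/t)^{-1}\le t/2$. Theorem \ref{relax}, applied in
\[
B(t)=P_\tau B(t-\tau)+\int_0^\tau P_sR(t-s)\,ds,
\]
gives
\[
\|(1-\Pi)B(t)\|_1\le C\tau^{-1/2}+C(h+1/t)\tau^{1/2}\le C(h+1/t)^{1/2}.
\]
As $a\le1/2$, this proves \eqref{loceq} for $t\ge1$. For $t<1$ it follows from
\eqref{apriori}.

\subsubsection*{The limit equation}
Let $m(t):=\int_\T\tr F(t)\,dk$ and $M(t):=\langle F(t),\Phi\rangle$, so that
$M-m=\langle F,\Phi-I\rangle$. By \eqref{Phi} we have $\|\Phi-I\|_\infty\le C$
and $\|\Phi-I\|_1\le Ch^{1/2}$. Also $|\Phi-I|\le C(h/\bar\nu)^a$, because
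$\bar\nu\le C(h+k^2)$. Using \eqref{apriori} and \eqref{loceq} we get
\begin{equation}\label{Mm}
|M(0)-m(0)|\le Ch^a,\qquad|M(t)-m(t)|\le C\delta(t).
\end{equation}
By \eqref{loceq}, $\|F_{22}(t)-m(t)/2\|_1\le C\delta(t)$. Hence \eqref{moment},
\eqref{g} and \eqref{Mm} imply
\[
M'(t)=-\frac{m(t)}2\int_\T g\,dk+O\big(h^b\delta(t)\big)
=-\hat ch^bM(t)+O\big(h^b\delta(t)+\eta^2\big).
\]
Since $\hat c\ge0$ and $\int_0^t\delta(s)\,ds\le2t\delta(t)$, it follows that
\[
|M(t)-e^{-\hat ch^bt}M(0)|\le Ct\big(h^b\delta(t)+\eta^2\big).
\]
Finally, \eqref{WF} and \eqref{loceq} show that
$m(0)=\int_\T\widehat W_\eps(0,\eta,k)\,dk$ and
$\|\widehat W_\eps(t,\eta,\cdot)-m(t)\|_1\le C\delta(t)$. Together with
\eqref{Mm} this proves \eqref{est}.\qed

\section{Proof of Theorem \ref{relax}}\label{sec-relax}

Here $\eta=0$. The adjoint $G_0^*$ is obtained from $G_0$ by changing the sign
of $\om$. Equivalently, it is conjugate to $G_0$ by the change of sign of both
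off-diagonal entries. By \eqref{rank}, $G_0I=G_0^*I=0$, so $\Pi$ commutes with
$P_t$. It suffices to show that
\begin{equation}\label{L2}
\|P_t(1-\Pi)F\|_2\le Ct^{-1/4}\|F\|_\infty .
\end{equation}
Indeed, the same bound then holds for $P_t^*$, and for every bounded $F'$
\begin{align*}
|\langle(1-\Pi)P_tF,F'\rangle|
&=|\langle P_{t/2}(1-\Pi)F,P_{t/2}^*(1-\Pi)F'\rangle|\\
&\le Ct^{-1/2}\|F\|_\infty\|F'\|_\infty .
\end{align*}

Let $F(t)$ solve $\partial_tF=G_0F$, with $\Pi F(0)=0$ and
$\|F(0)\|_\infty\le1$. Put $L:=K_0-2\nu$ and
$\ell(t):=\int_\T\fe_2F_{22}(t)\,dk$. By \eqref{rank},
\begin{align*}
-\int_\T(LF_{22})F_{22}^*\,dk
&=3\iint\fe_1(k)\fe_2(k')|F_{22}(k)-F_{22}(k')|^2dk\,dk'\\
&=2\int_\T\nu|F_{22}-\ell|^2dk .
\end{align*}
For the last equality subtract $\ell$ from both terms and expand the square;
the mixed term vanishes. The antisymmetric part of $A$ does not change $|F|$,
so
\begin{equation}\label{diss}
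\frac d{dt}\|F\|_2^2=-2\mathcal D,\qquad
\mathcal D:=\int_\T\nu\big(|F_{12}|^2+|F_{21}|^2+2|F_{22}-\ell|^2\big)dk .
\end{equation}
In particular $\|F(t)\|_1\le\|F(t)\|_2\le1$, and Lemma \ref{split} gives
$\|F(t)\|_\infty\le C$.

The only component of $F-\ell I$ that $\mathcal D$ does not control is
$r:=F_{11}-F_{22}$. From \eqref{system},
\[
\partial_tr=\frac{2\om}\eps(F_{12}+F_{21})-LF_{22},\qquad
\partial_tF_{12}=-\frac\om\eps\,r-\nu F_{12}.
\]
Recall that $\theta\om/\eps=\nu$ and $\theta\le C\sqrt\nu$. By \eqref{kernel}
we also have $\|LF_{22}\|_2^2=\|L(F_{22}-\ell)\|_2^2\le C\mathcal D$. Therefore
\begin{align*}
\frac d{dt}\re\int_\T\theta rF_{12}^*\,dk
&=-\int_\T\nu|r|^2dk\\
&\quad+\re\int_\T\big[2\nu(F_{12}+F_{21})-\theta LF_{22}-\theta\nu r\big]
F_{12}^*\,dk\\
&\le-\frac12\int_\T\nu|r|^2dk+C\mathcal D .
\end{align*}
For a small constant $\kappa>0$ the functional
$\mathcal E:=\|F\|_2^2+\kappa\re\int_\T\theta rF_{12}^*\,dk$ is thus comparable
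to $\|F\|_2^2$, and
\[
\mathcal E'\le-c\int_\T k^2|F-\ell I|^2dk .
\]
If $0\le f\le C$, then the interval $|k|\le\|f\|_1/(4C)$ carries at most half of
the integral of $f$, whence $\int_\T k^2f\,dk\ge c\|f\|_1^3$. We use this for
$f=|F-\ell I|^2$. As $F(t)$ is orthogonal to $I$, we have
$\|f\|_1\ge\|F\|_2^2$. Hence $\mathcal E'\le-c\,\mathcal E^3$, so
$\mathcal E(t)\le Ct^{-1/2}$, and \eqref{L2} follows.\qed

\section{Proof of Theorem \ref{test}}\label{sec-test}

\subsection{An exact identity}

For $h<|k|\le1/2$ define
\[
D:=\frac{\om_+^2-\om_-^2}\eps,\qquad S:=\nu_-\om_+^2+\nu_+\om_-^2,\qquad
V:=\frac{D^2}S,
\]
and
\[
Z:=F_{22}+\frac{\om_+\om_-\bar\nu}S\,F_{11}
-\frac DS\,(\om_+F_{12}-\om_-F_{21}).
\]
By \eqref{system},
\[
\partial_t(\om_+F_{12}-\om_-F_{21})=DF_{22}-\nu_-\om_+F_{12}+\nu_+\om_-F_{21}.
\]
The coefficients of $F_{12}$ and $F_{21}$ in $\eps S\,\partial_tZ$ are thus
\[
\om_+(-S+\om_-^2\bar\nu+\eps D\nu_-)\qquad\text{and}\qquad
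\om_-(-S+\om_+^2\bar\nu-\eps D\nu_+),
\]
and both vanish. What remains is
\begin{equation}\label{Z}
\partial_tZ=K_\eta F_{22}-(\bar\nu+V)F_{22}.
\end{equation}
The whole Hamiltonian part of the dynamics has been turned into the absorption
rate $V$. Now let
\[
\phi:=\frac{2\nu}{2\nu+V}\quad\text{for }|k|>h .
\]
For $|k|\le h$ we set $\phi$, and all products containing it, equal to zero.
Define $\Phi$ by $\sum_{i,j}\Phi_{ij}F_{ij}=\phi Z$. Since $K_\eta$ is
symmetric, \eqref{Z} gives \eqref{moment} with
\begin{equation}\label{gdef}
g:=(\bar\nu+V)\phi-K_\eta\phi=(2\nu+V)\phi-K_0\phi+O(\eta^2).
\end{equation}

\subsection{Estimates of $\Phi$ and $g$}

Let $|k|>h$. As $|\eta|\le h$, the distances of $k_\pm$ from $\Z$ lie between
$|k|/2$ and $3|k|/2$. So $\om_\pm/\om$ and $\nu_\pm/\nu$ are bounded above and
below. By \eqref{basic} and the Lipschitz property these ratios equal
$1+O(h/|k|)$, and the same is true of $2\nu\om^2/S$. Moreover
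$\hat\al'(k)=O(|k|)$, so that $D^2=h^2[\hat\al'(k)^2+O(h|k|)]$. Hence
\begin{equation}\label{V}
V=\frac{2h^2(\om')^2}\nu+O\Big(\frac{h^3}{|k|\om^2}\Big),\qquad
V\le\frac{Ch^2}{\om^2}.
\end{equation}
Put $\xi:=\sqrt{V/(2\nu)}\le Ch/k^2$. Then $\phi=(1+\xi^2)^{-1}$, so both
$1-\phi$ and $\phi\xi$ are at most $\min(1,\xi)$. The coefficients of $Z$
satisfy
\[
\frac{\om_+\om_-\bar\nu}S=1+O\Big(\frac h{|k|}\Big),\qquad
\frac{|D|\om_\pm}S=\om_\pm\sqrt{\frac VS}\le C\xi .
\]
Since $h/|k|\le\min(1,h/k^2)$, we get \eqref{Phi} for $|k|>h$. For $|k|\le h$
it is trivial.

Let $\Lambda:=\int_\T V\phi\,dk$. From \eqref{gdef} and $K_01=2\nu$ we obtain
\[
\int_\T g\,dk=\Lambda+O(\eta^2),\qquad g=K_0(1-\phi)+O(h^2).
\]
The second relation holds because $(2\nu+V)\phi=2\nu$ for $|k|>h$, while
$\nu\le Ch^2$ for $|k|\le h$. For the same reason
\[
0\le K_0(1-\phi)\le C\int_\T2\nu(1-\phi)\,dk\le C(\Lambda+h^3).
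\]
Both assertions in \eqref{g} are thereby reduced to
\begin{equation}\label{Lambda}
\Lambda=\int_{h<|k|\le1/2}\frac{2\nu V}{2\nu+V}\,dk=2\hat ch^b+O(h^{b+1/2}).
\end{equation}

\subsection{Computation of the coefficient}\label{sec-coef}

This is the only step in which the two cases differ.

\subsubsection*{No pinning}
Let $v:=(\hat\al''(0)/2)^{1/2}$ and $\nu_0:=12\pi^2k^2$. Then
$(\om')^2=v^2+O(k^2)$ and $\nu=\nu_0(1+O(k^2))$. By \eqref{V}, the functions
$2\nu$ and $V$ equal $2\nu_0$ and $2h^2v^2/\nu_0$, up to relative errors
$O(k^2+h/|k|)$. The function $xy/(x+y)$ is homogeneous of degree one and
nondecreasing in each of $x,y\ge0$. So, up to the same relative error, the
integrand in \eqref{Lambda} equals
\[
H(k):=\frac{2h^2v^2\nu_0}{\nu_0^2+h^2v^2}\le C\min(k^2,h^2/k^2).
\]
This bound shows that $\int_\T H(k)(k^2+h/|k|)\,dk\le Ch^2$. It also shows that
the integral of $H$ over $\{k\in\R:|k|\le h\text{ or }|k|>1/2\}$ is at most
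$Ch^2$. Substituting $\nu_0=hvu^2$ we find
\[
\Lambda=\frac{2(hv)^{3/2}}{\sqrt{12}\,\pi}\int_\R\frac{u^2\,du}{1+u^4}+O(h^2)
=\frac{2(hv)^{3/2}}{\sqrt{24}}+O(h^2),
\]
because the integral equals $\pi/\sqrt2$. This is \eqref{Lambda} with $b=3/2$.

\subsubsection*{Pinned case}
Now $\om\ge c$ and $(\om')^2/\nu$ is bounded. For $|k|>h$, \eqref{V} gives
$0\le V-V\phi\le V^2/(2\nu)\le Ch^3/|k|$, and so
$V\phi=2h^2(\om')^2/\nu+O(h^3/|k|)$. Therefore
\[
\Lambda=2h^2\int_\T\frac{(\om')^2}\nu\,dk+O\big(h^3\log(1/h)\big),
\]
which implies \eqref{Lambda} with $b=2$.\qed

\end{document}
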